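# Power variations of fractional infinitely divisible random fields: all regimes, and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basse-O'Connor, Pilipauskaitė and Podolskij found the first-order limit of the power variation of a fractional Lévy-driven random field in three non-critical regimes. We find it for every power $p>0$, including all critical cases, without assuming that the noise is stable. When $p$ equals the Blumenthal–Getoor index $\beta$, a new law of large numbers holds, in which critical directions count with weight one half. We also obtain the second-order theory of their ergodic regime for locally homogeneous kernels, which they left open. It covers every dimension, every $p<\beta$ and every phase boundary.

## 1. Setting and results

### 1.1 The model

Let $\nu$ be a symmetric Lévy measure and put $\bar\nu(x)=\nu(|y|>x)$. As in [BPP], we assume the following.

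**(L)** For some $\beta\in[0,2)$, $x^\beta\bar\nu(x)\to c_\nu\in(0,\infty)$ as $x\downarrow0$. For some $\theta\in(0,2]$, either $\theta<2$ and $\bar\nu(x)=O(x^{-\theta})$ as $x\to\infty$, or $\theta=2$ and $\int y^2\nu(dy)<\infty$.

Let $\Lambda$ be a Poisson measure on $\mathbb R^d\times(\mathbb R\setminus\{0\})$ with points $(s_j,y_j)$ and intensity $\mu=ds\,\nu(dy)$. The integral $\int k\,dL$ is the limit in probability of $\sum y_jk(s_j)$, summed over the points in
$$B_R=[-R,R)^d\times\{|y|>1/R\},\qquad R\in\mathbb N .$$
It exists if $\int 1\wedge|yk(s)|^2d\mu<\infty$ [RR]. Its characteristic function is $e^{-\Psi_k}$, where
$$\Psi_k(u)=\int\chi(uk(s))\,ds,\qquad \chi(v)=\int(1-\cos vy)\,\nu(dy).$$

Write $\Delta_aF(t)=\sum_{\varepsilon\in\{0,1\}^d}(-1)^{d+\sum\varepsilon_i}F(t+a\varepsilon)$. We consider a field $X$ and its power variation, given by
$$\Delta_{1/n}X(t)=\int\Delta_{1/n}g(t-s)\,L(ds),\qquad V_n(p)=\sum_{i\in I_n}|\Delta_{1/n}X(i/n)|^p,$$
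where $I_n=\{0,\dots,n-1\}^d$ and $n\ge2$. Put
$$N=n^d,\qquad T=[0,1)^d,\qquad r=\max(p,\beta),\qquad \bar V_n=N^{p-1}V_n(p).$$

Split the coordinates into blocks, $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_m}$, and let $T_l=[0,1)^{d_l}$. The symbol $\partial$ denotes the mixed derivative taken once in each variable of a function.

**(K1)** $g(s)=\prod_l g_l(s_l)$. Each $g_l$ is $C^{d_l}$ away from $0$. There is a function $h_l$, also $C^{d_l}$ away from $0$ and positively homogeneous of degree $d_l\alpha_l$, with $\alpha_l\beta>-1$, such that as $x\to0$
$$g_l-h_l=o(|x|^{d_l\alpha_l}),\qquad \partial g_l-\partial h_l=o(|x|^{d_l(\alpha_l-1)}).$$

**(K2)** $|\partial g_l|\le w_l$ on $\{|x|\ge1\}$, where $w_l$ is bounded, radial and non-increasing in $|x|$.

- If $m=1$, then $w_1\in L^\theta$.
- If $m\ge2$, there is $q\in(0,\theta\wedge r]$ with $w_l\in L^q$ and $\alpha_lq>-1$ for all $l$. In the single case $\beta<q=p=\theta<2$ we also require $\int w_l^q\log^+(1/w_l)<\infty$.

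The inequality $\alpha_l\beta>-1$ is the local integrability condition needed to define the field. Hypothesis (H1) of [BPP] corresponds to $m=1$ and $h(x)=|x|^{d\alpha}$. Their (H2) corresponds to $m=d$ and $h_l(x)=|x|^{\alpha_l}$. The hypotheses of their Theorems 3.1 and 3.2 imply (K1) and (K2), with $q=\theta\wedge r$.

### 1.2 Previous results

For $d\ge2$, the best results I know are [BPP, Theorems 3.1 and 3.2]. They give the first-order limit of $V_n(p)$ under (H1) or (H2), subject to these restrictions:

1. $p\ne\beta$.
2. $\alpha_l+1/r\neq1$ for all $l$.
3. $\alpha_l>-1/p$ for all $l$, when $p>\beta$.
4. $L$ is exactly stable, when $p<\beta$ and some $\alpha_l+1/\beta<1$.
5. $p\ge1$, when all $\alpha_l+1/r>1$.
6. Under (H2), $p\ne\theta$ if $\theta<2$.

That paper leaves open the weak limit theory associated with its Theorem 3.1(ii).

More is known for $d=1$. The three non-critical regimes are due to [BLP], and [BHP] extends them to general functionals. The critical lines $\alpha=1-1/p$ (with $p>\beta$) and $\alpha=1-1/\beta$ (with stable noise and small $p$) are treated in [BP]. Ergodic-type laws for particular fractional Lévy processes appear in [BCI]. For stable noise and $p<\beta/2$, [PTA], [BLP] and [BHP] prove Gaussian or stable fluctuation theorems away from the boundary between short and long memory. Critical cases for discrete-time linear processes are studied in [XXY].

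Most recently, [SS] treats $p$th power sums of stationary stable sequences with short memory. It excludes $p=\beta$ and $p=\beta/2$. For $\beta/2<p<\beta$ it requires $p>1$ and a kernel $\phi$ with $\int_j^{j+1}|\phi|^\beta=O(|j|^{-a})$ for some $a>\max(4+\beta,4\beta)$. The kernels in Theorem 2 below have decay exponent less than $3$.

### 1.3 The first-order theorem

Call block $l$ *rough*, *critical* or *smooth* according as $\alpha_l+1/r$ is less than, equal to, or greater than $1$. Let $d_{\rm ro}$ and $d_{\rm cr}$ be the total dimensions of the rough and the critical blocks. With $\phi_l=\Delta_1h_l$, define
$$
\begin{array}{l|c|c|c}
 & b_{n,l} & A_l & \Theta_l(s,u)\\ \hline
\text{rough} & n^{d_l(r(1-\alpha_l)-1)} & \int|\phi_l|^r & 1_{T_l}(s)\sum_{j\in\mathbb Z^{d_l}}|\phi_l(j-u)|^r\\
\text{critical} & \log n & \int_{S^{d_l-1}}|\partial h_l|^r & 1_{T_l}(s)A_l\\
\text{smooth} & 1 & \int|\partial g_l|^r & \int_{T_l}|\partial g_l(t-s)|^r\,dt
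\end{array}
$$
Spheres carry surface measure, which on $S^0$ is counting measure. Put
$$b_n=\prod_l b_{n,l},\qquad A=\prod_l A_l,\qquad \Theta(s,u)=\prod_l\Theta_l(s_l,u_l).$$

Let $(U_j)$ be i.i.d. uniform on $T$, defined on an extension of the probability space and independent of the original $\sigma$-field. For $\beta>0$, let $Z$ have characteristic function $e^{-c_\chi|u|^\beta}$, where $c_\chi=\beta c_\nu\int_0^\infty(1-\cos x)x^{-1-\beta}dx$.

**Theorem 1.** Assume (L), (K1) and (K2), and let $p>0$. In (a)–(c), suppose that some block is not smooth.

**(a)** If $p>\beta$, then
$$\bar V_n/b_n\longrightarrow\sum_j|y_j|^p\,\Theta(s_j,U_j)<\infty$$
stably in law. If no block is rough, the convergence holds in probability.

**(b)** If $p=\beta$, then, in probability,
$$\frac{\bar V_n}{b_n\log n}\longrightarrow c_\nu\Big(d_{\rm ro}+\frac{d_{\rm cr}}2\Big)A .$$

**(c)** If $p<\beta$, then $\bar V_n/b_n^{p/\beta}\to A^{p/\beta}\,\mathbb E|Z|^p$ in probability. If $\theta=\beta$, the convergence holds in $L^1$.

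**(d)** If all blocks are smooth, then $\bar V_n\to\int_T|Y(t)|^pdt<\infty$ in probability, where $Y(t)=\int\partial g(t-s)L(ds)$.

This removes restrictions 1–5 and replaces restriction 6 by the logarithmic condition in (K2). For example, when $m=1$, at the point $p=\beta$, $\alpha=1-1/\beta$ where all regimes meet,
$$\frac{n^{d(\beta-1)}V_n(\beta)}{(\log n)^2}\longrightarrow\frac{d\,c_\nu}{2}\int_{S^{d-1}}|\partial h|^\beta .$$

*Remark.* For $p\ge1$, [BPP] proves almost sure convergence in (d). This can fail for $p<1$. Take $d=1$, $\nu$ finite, and $g$ compactly supported and equal to $|x|^\alpha$ near $0$, with $1-1/p<\alpha<(1-1/p)/2$. With positive probability exactly one jump affects $[0,1]$, and it lies at an irrational $s\in(0,1)$. For infinitely many $n$, some $i/n$ is within $n^{-2}$ of $s$. Along these $n$, $\bar V_n\ge cn^{p-1-2\alpha p}\to\infty$.

### 1.4 The second-order theorem

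Now let $m=1$, $0<p<\beta=\theta$, $H=\alpha+1/\beta\in(0,1)$ and $\partial h\not\equiv0$. The noise need not be stable. Put
$$\lambda=\frac1{1-\alpha}\in(0,\beta),\qquad\gamma=\max(p,\lambda),\qquad\iota=1_{\{p=\lambda\}},\qquad \ell_n=\frac{\log N}\beta .$$
Let $G(x)=\mathbb E|A^{1/\beta}Z+x|^p-\mathbb E|A^{1/\beta}Z|^p$. For $u\in T$ define
$$
\vartheta(u)=\begin{cases}\sum_{j\in\mathbb Z^d}|\phi(j-u)|^p,&p>\lambda,\\[2pt]
\frac pd\int_{S^{d-1}}|\partial h|^p,&p=\lambda,\\[2pt]
\int_{\mathbb R^d}G(\partial h(x))\,dx,&p<\lambda .\end{cases}
$$
Let $\tilde\Lambda^\dagger$ be the compensated Poisson measure with points $(s_j,y_j,U_j)$.

**Theorem 2.** Under (L), (K1), (K2) and these assumptions, let $S_n=N^{Hp}(V_n(p)-\mathbb EV_n(p))$.

**(a)** If $\gamma>\beta/2$, then, stably in law,
$$\frac{S_n}{N^{\gamma/\beta}\ell_n^\iota}\longrightarrow\int 1_T(s)|y|^\gamma\vartheta(u)\,\tilde\Lambda^\dagger(ds,dy,du).$$
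If $p\le\lambda$, then $\vartheta$ is constant and the convergence holds in $L^1$.

**(b)** If $\gamma=\beta/2$, then
$$\frac{S_n}{(N\ell_n^{2\iota+1})^{1/2}}\Rightarrow\mathcal N\Big(0,\ \frac{\beta c_\nu}{2\iota+1}\int_T\vartheta^2\Big).$$

**(c)** If $\gamma<\beta/2$, then $N^{-1/2}S_n\Rightarrow\mathcal N(0,\sigma^2)$, with
$$\sigma^2=\sum_{j\in\mathbb Z^d}\operatorname{Cov}(|\zeta_0|^p,|\zeta_j|^p)\in(0,\infty).$$
Here $\zeta_j=\int\phi(j-x)L_\beta(dx)$, and $L_\beta$ is the stable noise with $\chi(v)=c_\chi|v|^\beta$.

For stable $L$, the limit in (a) is totally skewed and $(\beta/\gamma)$-stable. Suppose in addition that $g=h$, as for the moving average fractional stable field. Then $N^{Hp-1}\mathbb EV_n(p)$ equals the limit in Theorem 1(c) for every $n$, so the centring is explicit.

Even for $d=1$, the results cited above do not cover Theorem 1(b), or Theorem 2 for $\beta/2\le p<\beta$. I do not treat fluctuations for $m\ge2$.

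*Credit for methods.* Truncating jumps and using fractional parts follow [BLP, BPP]. Covariance bounds through $\int|kk'|^{\beta/2}$, and finite-range approximation, follow [PTA]. Approximating a functional by its one-innovation projections goes back to [Su]. The main additional tools are a concentration argument at $p=\beta$ and Lemma 3. That lemma shows that, for every $p<\beta$, subtracting the one-jump projection leaves a remainder of finite variance.

## 2. Preliminaries

Throughout, $\|\cdot\|_a$ is the (quasi-)norm of $L^a(T)$, so $\|\cdot\|_a^{a\wedge1}$ is subadditive. Constants do not depend on $n$.

### 2.1 The Lévy measure

We have $\int1\wedge|xy|^\tau\nu(dy)=\tau x^\tau\int_0^{1/x}y^{\tau-1}\bar\nu(y)dy$. Hence, for $\beta<\tau\le2$, $0<q\le\tau\wedge\theta$ and $x>0$,
$$\int1\wedge|xy|^\tau\,\nu(dy)\le C(x^q+x^{q\vee\beta}),\tag{1}$$
with an extra factor $1+\log^+(1/x)$ if $q=\tau=\theta<2$. Taking $\tau=2$ shows that the stochastic integrals in Section 1 exist. If $q\le\theta<\tau$, the integral over $|y|>1$ alone is at most $Cx^q$, whether or not $\tau>\beta$.

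For $p\le\beta$ we will reduce to the case
$$\bar\nu(x)\le Cx^{-\beta}\quad\text{for all }x>0.\tag{S}$$
Under (S), integration by parts gives two estimates. For continuous non-decreasing $F$ with $F(0)=0$,
$$\int F(|xy|)\,\nu(dy)\le C|x|^\beta\int_0^\infty F(v)v^{-1-\beta}dv.\tag{2}$$
Uniformly in $0<a<b$,
$$\int_{a<|y|\le b}|y|^\beta\nu(dy)=\beta\int_a^by^{\beta-1}\bar\nu(y)\,dy+O(1).\tag{3}$$
By (2), $\chi(v)\le C|v|^\beta$. Rescaling $\nu$ and using (L) and (S) gives $\chi(v)\sim c_\chi|v|^\beta$ as $|v|\to\infty$. Since $\int|e^{\mathrm iay}-1|^2\nu(dy)=2\chi(a)$, Cauchy–Schwarz gives
$$\chi(a)+\chi(b)-\chi(a+b)=\int(e^{\mathrm iay}-1)(e^{\mathrm iby}-1)\,\nu(dy)=O(|ab|^{\beta/2}).\tag{4}$$
We also use the identity
$$|x|^a=c_a\int_{\mathbb R}(1-\cos ux)\,|u|^{-1-a}du,\qquad 0<a<2.\tag{5}$$

### 2.2 A norm inequality

**Lemma 1.** Let $a>0$ and $\tau=a\wedge2$. Let $k(t,s)$ be measurable, with each $k(t,\cdot)$ integrable with respect to $L$. Let $B$ be a Borel set invariant under $y\mapsto-y$, and let $\xi^B(t)$ be the contribution of the points in $B$ to $\int k(t,s)L(ds)$. Then
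$$\mathbb E\big[1\wedge\|\xi^B\|_a^\tau\big]\le C_a\int_B1\wedge\big(|y|\,\|k(\cdot,s)\|_a\big)^\tau d\mu .$$

*Proof.* Suppose first that $B\subset B_R$, and write $F_j=y_jk(\cdot,s_j)$ for the points in $B$. Given the pairs $(s_j,|y_j|)$, the signs are independent and symmetric. Khintchine's inequality gives
$$\mathbb E_{\rm signs}\|\xi^B\|_a^a\le C\int_T\Big(\sum F_j^2\Big)^{a/2}\le C\Big(\sum\|F_j\|_a^\tau\Big)^{a/\tau}.$$
The last step is subadditivity if $a\le2$ and Minkowski's inequality if $a>2$. By Jensen's inequality,
$$\mathbb E_{\rm signs}[1\wedge\|\xi^B\|_a^\tau]\le C\sum1\wedge\|F_j\|_a^\tau.$$
Now take expectations.

In general, $\xi^{B\cap B_R}$ converges in measure on $\Omega\times T$, which also defines a measurable version of $\xi^B$. Apply Fatou's lemma along an a.e. convergent subsequence. ∎

**Reduction for $m=1$.** Write $g=fg+g_0$, where $f$ is smooth, compactly supported and equal to $1$ near $0$. Put $[t]_n=\lfloor nt\rfloor/n$. For each $s$, the difference $N\Delta_{1/n}g_0([t]_n-s)-\partial g_0(t-s)$ tends to $0$ uniformly in $t\in T$. It is dominated by a bounded $L^\theta$ function of $s$.

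By Lemma 1 with $a=p\vee2$ and by (1), the contribution of $g_0$ to $N\Delta_{1/n}X([\cdot]_n)$ converges in probability, in $L^a(T)$, to $\int\partial g_0(\cdot-s)L(ds)$. This is what (d) requires of $g_0$. In (a)–(c) this contribution is negligible, because $b_n\to\infty$.

We may therefore replace $g$ by $fg$, for which every small $q>0$ is admissible. So we assume from now on that (K2) holds in the form stated for $m\ge2$. When $\theta=\beta$ we take $q=\beta$ instead and leave $g$ unchanged.

### 2.3 The kernel

Define
$$k_{n,l}=b_{n,l}^{-1/r}n^{d_l}\Delta_{1/n}g_l,\qquad k_n(x)=\prod_lk_{n,l}(x_l),\qquad \phi_{n,l}(x)=n^{d_l\alpha_l}\Delta_{1/n}g_l(x/n),$$
$$\xi_n(t)=\int k_n([t]_n-s)\,L(ds),\qquad\kappa_n(s)=\|k_n([\cdot]_n-s)\|_r .$$
Then $\|\xi_n\|_p^p=b_n^{-p/r}\bar V_n$ and $\int\kappa_n^r=\int|k_n|^r$. Also put
$$\omega(u)=\prod_l\big(1+\operatorname{dist}(u_l,\mathbb Z^{d_l})^{d_l\alpha_l}\big).$$
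This function is periodic and belongs to $L^{q\vee\beta}(T)$.

**Lemma 2.**

(a) There is a bounded $W\in L^q$, constant on unit lattice cubes, such that $\kappa_n(s)\le\omega(ns)W(s)$ and $\Theta(s,u)\le(\omega(u)W(s))^r$. It satisfies the logarithmic condition in (K2) whenever the $w_l$ do.

(b) $\kappa_n(s)^r-\Theta(s,\{ns\})\to0$ locally in Lebesgue measure. Here $\{\cdot\}$ is the coordinatewise fractional part.

(c) If block $l$ is not smooth and $\delta>0$, then $\int_T|k_n([t]_n-s)|^r1_{\{|t_l-s_l|>\delta\}}dt\to0$ locally in measure.

(d) In a smooth block, $k_{n,l}\to\partial g_l$ in $L^r$. If $r=\beta$ and block $l$ is not smooth, then $|k_{n,l}|^rdx\to A_l\delta_0$ weakly. More precisely, in that case:

- in a rough block, $\phi_{n,l}\to\phi_l$ in $L^r$;
- in a critical block, $\int_{|x|\le n^{-v}}|k_{n,l}|^r\to(1-v)A_l$ for $0\le v\le1$.

*Proof.* All quantities factor over blocks. We work in one block, drop the index $l$, and write $d$ for its dimension. Put
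$$\Phi(x)=\sum_{\varepsilon\in\{0,1\}^d}|x+\varepsilon|^{d\alpha}\ \text{ if }|x|\le2\sqrt d,\qquad\Phi(x)=|x|^{d(\alpha-1)}\ \text{ otherwise}.$$
For $|x|>2\sqrt d$ we have $\phi_n(x)=n^{d(\alpha-1)}\int_T\partial g((x+u)/n)\,du$. So (K1) and (K2) give, for every $R$,
$$|\phi_n(x)|\le C_R\Phi(x)\ \ (|x|\le Rn),\qquad |k_n(x)|\le b_n^{-1/r}w(x/2)\ \ (|x|\ge2\sqrt d).\tag{6}$$
They also give $\phi_n\to\phi$ locally uniformly off $\mathbb Z^d$, and
$$\phi_n(x)=\partial h(x)+o(|x|^{d(\alpha-1)})\quad\text{as }|x|\to\infty,\ |x|/n\to0.\tag{7}$$
Let $e_n=b_n^{-1}n^{d(r(1-\alpha)-1)}$. This equals $1$, $1/\log n$, or a negative power of $n$ in the three cases. We have
$$|k_n(x)|^r=e_nn^d|\phi_n(nx)|^r,\qquad\kappa_n(s)^r=e_n\sum_{i\in I_n}|\phi_n(i-ns)|^r.\tag{8}$$

(a) Let $|s|\le4\sqrt d$. The terms in (8) with $|i-ns|\le2\sqrt d$ contribute at most $C\omega(ns)^r$. The others contribute at most $Ce_n\int_{1\le|x|\le Cn}|x|^{dr(\alpha-1)}dx\le C$. For $|s|>4\sqrt d$ we have $\kappa_n(s)\le Cw(s/2)$. The same bounds hold for $\Theta^{1/r}$. On each lattice cube, take $W$ to be the supremum of $C(1_{\{|s|\le4\sqrt d\}}+w(s/2))$.

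(b) It suffices to prove uniform convergence over bounded $s$ with $\operatorname{dist}(s,\partial T)\ge\delta$ and $\operatorname{dist}(ns,\mathbb Z^d)\ge\delta$. If $s\in T$, the sum in (8) includes all $x=i-ns$ with $|x|<\delta n$. If $s\notin T$, it includes none of them.

In the rough case, apply dominated convergence to the sum, using (6).

In the critical case, $|\partial h|^r$ is continuous and homogeneous of degree $-d$. Its integral, and its sum over a shifted lattice, on $1\le|x|\le\varrho$ are therefore both $(A+o(1))\log\varrho$. For fixed $M$, the ranges $|x|\le M$ and $n/M\le|x|\le Rn$ contribute $O(1)$ by (6). Use (7) in between.

In the smooth case, the terms with $|i/n-s|\le\epsilon$ contribute $O(\epsilon^{d(1-r(1-\alpha))})+o(1)$. The remaining terms form a Riemann sum.

(c) For large $n$, $\sup_{|x|\ge\delta/2}|k_n(x)|\le C_\delta b_n^{-1/r}\to0$. The other blocks are controlled by (a).

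(d) Here $\Phi^r$ is locally integrable, and (6) controls $k_n$ outside a fixed ball. The rough case follows by dominated convergence. The critical case follows from the computation in (b), with integrals in place of sums.

In the smooth case, the ball $|x|\le2\sqrt d/n$ contributes $O(e_n)$. Outside it, $|k_n(x)|\le C|x|^{d(\alpha-1)}$ on bounded sets, and $k_n\to\partial g$ pointwise. Dominated convergence applies again. ∎

For $s$ uniform on a unit lattice cube, $\{ns\}$ is uniform on $T$ for every $n$. This gives the following form of dominated convergence.

**(DC)** Suppose $0\le F_n(s,y)\le F(\lfloor s\rfloor,\{ns\},y)$ and $\int\!\int_TF(\lfloor s\rfloor,u,y)\,du\,d\mu<\infty$. If $F_n(\cdot,y)\to0$ locally in measure for each $y$, then $\int F_n\,d\mu\to0$.

Indeed, on each cube and for almost every $y$ the family is uniformly integrable. Then apply ordinary dominated convergence over cubes and $y$.

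## 3. Proof of Theorem 1

### Part (d)

Choose $a>r$ with $\alpha_l+1/a>1$ for all $l$. Lemma 2 applies with $a$ in place of $r$. By its part (d) and continuity of translations in $L^a$,
$$\|k_n([\cdot]_n-s)-\partial g(\cdot-s)\|_a\to0\quad\text{in }L^a(ds).$$
By its part (a), this quantity is at most $C\omega(ns)W(s)$. Lemma 1, (1) and (DC) give $\|\xi_n-Y\|_a\to0$ in probability. Since $a>p$, (d) follows.

### Part (a)

Let $\tau=p\wedge2$. By (1),
$$\int\!\!\int_T1\wedge\big(|y|\omega(u)W(s)\big)^\tau du\,d\mu<\infty .$$
By Lemma 2(a), the limit series is therefore finite almost surely. By Lemma 1, the contribution of $B_R^c$ to $\xi_n$ tends to $0$ in $L^p(T)$, in probability and uniformly in $n$, as $R\to\infty$. So it suffices to treat the finitely many points in $B_R$.

Fix a non-smooth block $l$. The components $s_{j,l}$ are almost surely distinct. By Lemma 2(c), restricting the $j$th summand to $\{|t_l-s_{j,l}|\le\delta\}$ causes an $o_P(1)$ error in $L^p(T)$. With probability tending to $1$ as $\delta\downarrow0$, these sets are disjoint. Lemma 2(a) and (b) then give
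$$\|\xi_n^{B_R}\|_p^p=\sum_{B_R}|y_j|^p\kappa_n(s_j)^p+o_P(1)=\sum_{B_R}|y_j|^p\Theta(s_j,\{ns_j\})+o_P(1).$$

Given their number, and listed in random order, the $s_j$ are independent and uniform on $[-R,R)^d$. By the Riemann–Lebesgue lemma, $(\{ns_j\})_j\to(U_j)_j$ stably.

The function $\Theta$ is a function of $s$ times a measurable function of $u$. Each $\{ns_j\}$ is exactly uniform, so the second factor can be approximated by continuous functions, in probability and uniformly in $n$. This proves stable convergence. If no block is rough, $\Theta$ does not depend on $u$, and the display gives convergence in probability.

### Reduction to (S) in parts (b) and (c)

Now $r=\beta$. If $\theta\ge\beta$, then (S) holds. Suppose $\theta<\beta$, and apply Lemma 1 with $B=\{|y|>1\}$ as follows.

- If $p=\beta$, use $a=\beta$ and the kernel $(\log n)^{-1/\beta}k_n([t]_n-s)$.
- If $p<\beta$, use $a\in(p\vee\theta,\beta)$ and the kernel $k_n([t]_n-s)$.

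In both cases the $L^a(T)$ norm of the kernel is at most $C\omega(ns)W(s)$ and tends to $0$ locally in measure. In the second case this follows from Lemma 2(c) and Hölder's inequality on $\{|t_l-s_l|\le\delta\}$.

By (DC) and the sentence after (1), the jumps larger than $1$ are negligible. Deleting them gives (S) and does not change $c_\nu$.

### Part (c)

By Lemma 2(d), the measures $|k_n|^\beta dx$ are tight, their masses tend to $A$, and they concentrate on a null set $\{x_l=0\}$. Hence $\int_{\{|k_n|\le M\}}|k_n|^\beta\to0$ for every $M$. The asymptotics of $\chi$ give
$$\Psi_{k_n}(u)\to c_\chi A|u|^\beta,\qquad\Psi_{k_n}(u)\le C|u|^\beta.\tag{9}$$

If $t_l\ne t'_l$, the same concentration and Cauchy–Schwarz give
$$\int|k_n([t]_n-s)\,k_n([t']_n-s)|^{\beta/2}ds\to0.$$
By (4), $(\xi_n(t),\xi_n(t'))$ then converges in law to two independent copies of $A^{1/\beta}Z$. Computing the mean and variance by bounded convergence, we obtain
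$$\int_T\big(|\xi_n(t)|^p\wedge M\big)dt\to\mathbb E\big(|A^{1/\beta}Z|^p\wedge M\big)\quad\text{in }L^2 .$$
By (5) and (9), $\sup_{n,t}\mathbb E|\xi_n(t)|^{a}<\infty$ for $p<a<\beta$. Letting $M\to\infty$ gives convergence in $L^1$ under (S). This proves (c).

### Part (b)

*Step 1: concentration.* Let $B=\{|y|\kappa_n(s)\le1\}$. By (S), $\mu(|y|\kappa_n>x)\le Cx^{-\beta}$. So the number of points outside $B$, and the largest value of $|y|\kappa_n(s)$ among them, are tight. Thus $\|\xi_n-\xi_n^B\|_\beta=O_P(1)$.

Let $F_n=\|\xi_n^B\|_\beta^{\beta\wedge1}$. Note that
$$|k_n([t]_n-s)|^\beta\le N\kappa_n(s)^\beta.\tag{10}$$
Hence the Lévy measure of each $\xi_n^B(t)$ has bounded support, and $F_n\in L^2$.

The Poisson Poincaré inequality [LP, Theorem 18.7] states that $\operatorname{Var}F\le\mathbb E\int(F(\Lambda+\delta_z)-F(\Lambda))^2\mu(dz)$ for $F\in L^2$. Adding a point $(s,y)\in B$ changes $F_n$ by at most $(|y|\kappa_n(s))^{\beta\wedge1}$. Since $2(\beta\wedge1)>\beta$, (2) gives
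$$\operatorname{Var}F_n\le C\int\kappa_n^\beta\le C.$$
Put $E_n=\mathbb E\|\xi_n^B\|_\beta^\beta=\mathbb EF_n^{\beta\vee1}$. Minkowski's inequality gives $|E_n^{1/(\beta\vee1)}-\mathbb EF_n|\le C$. Therefore
$$\|\xi_n\|_\beta^{\beta\wedge1}=E_n^{1/(\beta\vee1)}+O_P(1).$$
It remains to find the limit of $E_n/\log n$.

*Step 2: the mean.* The characteristic exponent $\Psi$ of $\xi_n^B(t)$ is at most $C|u|^\beta$. By (5),
$$\mathbb E|\xi_n^B(t)|^\beta=c_\beta\int_{-1}^1\Psi(u)|u|^{-1-\beta}du+O(1).$$
Moreover,
$$c_\beta\int_{-1}^1(1-\cos ux)|u|^{-1-\beta}du=|x|^\beta1_{\{|x|>1\}}+O(1\wedge x^2).$$
Write $x=[t]_n-s$. Using (2) for the error term,
$$E_n=\int_T\!\int|k_n(x)|^\beta J_n\,ds\,dt+O(1),\qquad J_n=\int_{1/|k_n(x)|<|y|\le1/\kappa_n(s)}|y|^\beta\nu(dy).$$
Where $k_n(x)\neq0$, define $v_n,v_n'$ by $|k_n(x)|^\beta=n^{v_n}$ and $\kappa_n(s)^\beta=n^{v'_n}$. By (3),
$$\frac{J_n}{\log n}=\int_{v_n'}^{v_n\vee v_n'}n^{-v}\,\bar\nu(n^{-v/\beta})\,dv+O\Big(\frac1{\log n}\Big).\tag{11}$$
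The integrand is bounded, and it tends to $c_\nu$ for each $v>0$. By (10), $v_n-v_n'\le d$. So (11) is uniformly bounded, which settles the case $A=0$.

*Step 3: the exponents.* Let $A>0$, and give $(t,s)$ the probability density proportional to $|k_n([t]_n-s)|^\beta$. Then $s$ has density proportional to $\kappa_n^\beta$. By Lemma 2(a), the probability that $\kappa_n(s)\notin[1/M,M]$ is at most
$$C\int\!\!\int_T\Big[(\omega W)^\beta1_{\{\omega W>M\}}+(M^{-1}\wedge\omega W)^\beta\Big]du\,ds,$$
where $\omega W=\omega(u)W(s)$. This tends to $0$ as $M\to\infty$. Hence $v_n'\to0$ in probability.

The components $x_l$ are independent, with densities proportional to $|k_{n,l}|^\beta$. Write $v_n=\sum_lv_{n,l}$ accordingly, and apply Lemma 2(d).

- *Smooth block.* The density of $x_l$ converges in $L^1$. So $\log|k_{n,l}(x_l)|$ is tight, and $v_{n,l}\to0$ in probability.
- *Rough block.* The density of $nx_l$ converges in $L^1$. So $\log|\phi_{n,l}(nx_l)|$ is tight, and $v_{n,l}\to d_l$ in probability by (8).
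- *Critical block.* The ratio $\log(1/|x_l|)/\log n$ is asymptotically uniform on $[0,1]$. The annulus $2\sqrt{d_l}/n<|x_l|\le1$ has probability tending to $1$. On it, $|k_{n,l}|^\beta\le C|x_l|^{-d_l}/\log n$. The part of the annulus where $|k_{n,l}|^\beta\le|x_l|^{-d_l}/(\log n)^2$ has probability $O(1/\log n)$. So $v_{n,l}$ is asymptotically uniform on $[0,d_l]$.

Thus $v_n$ converges in law to a non-negative variable with mean $d_{\rm ro}+d_{\rm cr}/2$. Since (11) is bounded,
$$E_n/\log n\to c_\nu A\,(d_{\rm ro}+d_{\rm cr}/2).$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Here (S) holds, $k_n(x)=N^{1/\beta}\phi_n(nx)$, and
$$S_n=\sum_{i\in I_n}\big(|\xi_n(i/n)|^p-\mathbb E|\xi_n(i/n)|^p\big).$$
Write $\tilde\Lambda(f)$ for the compensated Poisson integral of $f$.

### 4.1 Removing the one-jump projection

Fix $c_0,C_0>0$. Call $k$ *admissible* if $\int|k|^\beta\le C_0$ and $\Psi_k(u)\ge c_0|u|^\beta$ for $|u|\ge1$. For such $k$, let $\xi=\int k\,dL$ and
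$$G_k(x)=\mathbb E|\xi+x|^p-\mathbb E|\xi|^p=c_p\int(1-\cos ux)\,e^{-\Psi_k(u)}|u|^{-1-p}du .$$
This formula shows that $G_k$ is even and
$$0\le G_k(x)\le C(x^2\wedge|x|^p),\qquad0\le|x|^p-G_k(x)\le C.\tag{12}$$
By (2), $G_k(yk(s))\in L^1(\mu)$. Define the remainder $\mathcal R_k$ by
$$|\xi|^p-\mathbb E|\xi|^p=\tilde\Lambda\big(G_k(yk(s))\big)+\mathcal R_k.\tag{13}$$

**Lemma 3.** Let $k,k'$ be admissible, and put $\xi'=\int k'dL$ and $\rho=\int|kk'|^{\beta/2}$. For every $p<\beta$,
$$\mathbb E\mathcal R_k^2\le C,\qquad0\le\mathbb E[\mathcal R_k\mathcal R_{k'}]\le C\rho^2 .$$
If $p<\beta/2$, then also $0\le\operatorname{Cov}(|\xi|^p,|\xi'|^p)\le C\rho$.

*Proof.* Put $f_u=e^{\mathrm iuyk(s)}-1$, so that $\int|f_u|^2d\mu=2\Psi_k(u)$. Let
$$Q(u)=e^{\mathrm iu\xi}-e^{-\Psi_k(u)}\big(1+\tilde\Lambda(f_u)\big).$$
Define $f_v'$ and $Q'(v)$ in the same way from $k'$.

The Mecke formula [LP, Theorem 4.1] gives
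$$\mathbb E[e^{\mathrm iu\xi}\tilde\Lambda(f)]=e^{-\Psi_k(u)}\int f_uf\,d\mu,$$
first for $f\in L^1\cap L^2$ and then, by continuity, for $f\in L^2(\mu)$. So $Q(u)$ is orthogonal to the constants and to every such $\tilde\Lambda(f)$.

Let $D=\int f_uf'_v\,d\mu$. By (4), $D$ is real, $|D|\le C\rho|uv|^{\beta/2}$, and
$$\mathbb Ee^{\mathrm iu\xi+\mathrm iv\xi'}=e^{-\Psi_k(u)-\Psi_{k'}(v)+D}.$$
It follows that
$$\mathbb E[Q(u)Q'(v)]=e^{-\Psi_k(u)-\Psi_{k'}(v)}(e^D-1-D).$$
Taking $k'=k$ and $v=-u$ gives
$$\mathbb E|Q(u)|^2=1-e^{-2\Psi_k(u)}(1+2\Psi_k(u))\le C(1\wedge|u|^{2\beta}).$$

Apply (5) and Tonelli's theorem to each term of (13). This yields
$$\mathcal R_k=-c_p\int\operatorname{Re}Q(u)\,|u|^{-1-p}du.$$
Because $p<\beta$, Minkowski's inequality gives $\mathbb E\mathcal R_k^2\le C$. Since $Q(-u)=\overline{Q(u)}$,
$$\mathbb E[\mathcal R_k\mathcal R_{k'}]=c_p^2\iint e^{-\Psi_k(u)-\Psi_{k'}(v)}\,\frac{e^D-1-D}{|uv|^{1+p}}\,du\,dv\ \ge0 .$$

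Choose $\rho_0>0$ so small that $\rho\le\rho_0$ implies $|D|\le\frac{c_0}2(|u|^\beta+|v|^\beta)$. For such $\rho$, the bound $e^D-1-D\le D^2e^{|D|}$ shows that the integrand is at most
$$C\rho^2|uv|^{\beta-1-p}e^{-c_0(|u|^\beta+|v|^\beta)/2}.$$
This is integrable. For $\rho>\rho_0$, use Cauchy–Schwarz and $\mathbb E\mathcal R_k^2\le C$.

Finally, let $p<\beta/2$. By (2) and (12), $\int G_k(yx)^2\nu(dy)\le C|x|^\beta$. Orthogonality gives
$$\operatorname{Cov}(|\xi|^p,|\xi'|^p)=\int G_k(yk)G_{k'}(yk')\,d\mu+\mathbb E[\mathcal R_k\mathcal R_{k'}].$$
By Cauchy–Schwarz in $y$, the first term lies in $[0,C\rho]$. Since $\rho\le C_0$, the claim follows. ∎

Put $k_n^M=k_n1_{\{|x|\le M/n\}}$ and $k_n^\infty=k_n$. Since $\partial h\not\equiv0$, we have $\phi\not\equiv0$. So there is $M_0$ with $\int_{|x|\le M_0}|\phi|^\beta>0$. By Lemma 2(d) and the asymptotics of $\chi$, the kernels $k_n^M$ with $M_0\le M\le\infty$ are admissible for large $n$, with common constants. So are their reflections and translates.

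Let $\rho_n(j)=\int|k_n(x)k_n(x+j/n)|^{\beta/2}dx$. By (6),
$$\int_{|x|\ge2\sqrt d}|k_n|^\beta\le CN^{1-\beta/\lambda}.\tag{14}$$
Put $\varphi_i=(\int_{i+T}\Phi^\beta)^{1/2}\le C(1+|i|)^{-d\beta/(2\lambda)}$. Using (6), (14) and Cauchy–Schwarz on unit cubes, we get
$$\rho_n(j)\le C\sum_{i\in\mathbb Z^d}\varphi_i\varphi_{i+j}+CN^{1-\beta/\lambda},\qquad|j|_\infty<n.\tag{15}$$
In particular, $\rho_n(j)\le C(1+|j|)^{d(1-\eta)}$ whenever $1<\eta<2$ and $\eta\le\beta/\lambda$.

Write $G_n=G_{k_n}$ and $K=[-5d,5d)^d$, and define
$$\Gamma_n(s,z)=\sum_{i\in I_n}G_n(z\phi_n(i-ns)),\qquad f_n(s,y)=1_K(s)\,\Gamma_n(s,N^{1/\beta}|y|).$$
We claim that
$$\mathbb E|S_n-\tilde\Lambda(f_n)|=\begin{cases}o(N^{\gamma/\beta}),&\gamma>\beta/2,\\ O(N^{1/2}),&\gamma=\beta/2.\end{cases}\tag{16}$$

To prove this, sum (13) over $i\in I_n$. By (2), (12) and (14), the part of the Poisson integral with $s\notin K$ has $L^1$ norm $O(N^{2-\beta/\lambda})$. This is $o(N^{\lambda/\beta})$, because $x+1/x>2$ for $x>1$.

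By Lemma 3, the sum of the remainders has second moment at most $CN\sum_{|j|_\infty<n}\rho_n(j)^2$. If $\gamma>\beta/2$, take $\eta=\beta/\gamma$. The bound becomes $O(N\log N+N^{4-2\eta})=o(N^{2/\eta})$. If $\gamma=\beta/2$, take $\eta=7/4$, and the bound is $O(N)$. This proves (16).

### 4.2 The effect of one jump

Define $\Xi(z)=z^2$ for $0\le z\le1$ and $\Xi(z)=z^\gamma(1+\log z)^\iota$ for $z\ge1$.

**Lemma 4.** For $s\in K$ and $z>0$, $\Gamma_n(s,z)\le C\,\Xi(z\omega(ns))$. If $n,z\to\infty$ with $z^\lambda=o(N)$, then
$$\Gamma_n(s,z)/\Xi(z)-1_T(s)\vartheta(\{ns\})\to0\quad\text{in measure on }K.$$

*Proof.* Write $x=i-ns$. By (6) and (12), the terms with $|x|\le2\sqrt d$ contribute at most $C\Xi(z\omega(ns))$. The others contribute at most
$$C\int_1^\infty(zv^{-1/\lambda})^2\wedge(zv^{-1/\lambda})^p\,dv\le C\Xi(z).$$

For the limit, restrict to $s$ with $\operatorname{dist}(s,\partial T)\ge\delta$ and $\operatorname{dist}(ns,\mathbb Z^d)\ge\delta$. Put $\varrho=z^{\lambda/d}=o(n)$. The terms with $|x|>M\varrho$ contribute at most $Cz^\lambda M^{d(1-2/\lambda)}$. Relative to $\Xi(z)$, this is negligible as $M\to\infty$.

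Fix $M$ and let $n$ be large. If $s\notin T$, there are no other terms. If $s\in T$, every $x\in\mathbb Z^d-ns$ with $|x|\le M\varrho$ occurs, and there are three cases.

- *$p>\lambda$.* By (12), $z^{-p}G_n(z\phi_n(x))-|\phi(x)|^p\to0$ uniformly over the bounded $x$ under consideration. Both terms are at most $C_\delta(1+|x|)^{-dp/\lambda}$, which is summable.
- *$p=\lambda$.* By (12), replacing $G_n$ by $|\cdot|^p$ costs $O(M^d\varrho^d)=O(z^p)$. As in the critical case of Lemma 2(b),
$$\sum_{|x|\le M\varrho}|\phi_n(x)|^p\sim\log\varrho\int_{S^{d-1}}|\partial h|^p.$$
Finally, $\log\varrho=(p/d)\log z$.
- *$p<\lambda$.* The terms with $|x|\le\varrho/M$ contribute at most $C_\delta z^\lambda M^{-d(1-p/\lambda)}$. For $\varrho/M<|x|\le M\varrho$, (7) gives $z\phi_n(x)=\partial h(x/\varrho)+o(1)$. By (9) and admissibility, $G_n\to G$ locally uniformly. So the sum of these terms, divided by $\varrho^d=z^\lambda$, converges to $\int_{1/M<|x|\le M}G(\partial h(x))dx$.

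Let $M\to\infty$ and then $\delta\downarrow0$. ∎

Put $a_n=\Xi(N^{1/\beta})\sim N^{\gamma/\beta}\ell_n^\iota$ and $\Xi^*(x)=x^\gamma(1+\log^+x)$. Lemma 4 gives
$$0\le f_n(s,y)/a_n\le C\,1_K(s)\,\Xi^*(|y|\omega(ns)).\tag{17}$$
Also, $\vartheta\le C\omega^\gamma$.

### 4.3 Part (a)

Let $f_n^*=1_T(s)|y|^\gamma\vartheta(\{ns\})$ and $\epsilon_n=f_n/a_n-f_n^*$. Since $\lambda<\beta$, Lemma 4 shows that $\epsilon_n(\cdot,y)\to0$ in measure for each $y$. Moreover, $|\epsilon_n|$ obeys the bound in (17). Since $\gamma<\beta<2\gamma$, (2) gives
$$\int\big(\Xi^*\wedge(\Xi^*)^2\big)(|y|\omega)\,\nu(dy)\le C\omega^\beta\in L^1(T).$$
By (DC), $\int|\epsilon_n|\wedge\epsilon_n^2\,d\mu\to0$. Now use the elementary bound
$$\mathbb E|\tilde\Lambda(f)|\le2\int_{|f|>1}|f|\,d\mu+\Big(\int_{|f|\le1}f^2d\mu\Big)^{1/2}.$$
Together with (16), it gives $S_n/a_n-\tilde\Lambda(f_n^*)\to0$ in $L^1$.

If $p\le\lambda$, then $\tilde\Lambda(f_n^*)$ does not depend on $n$ and is the stated limit.

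If $p>\lambda$, split $\tilde\Lambda(f_n^*)$ at $|y|=\delta$. The part with $|y|>\delta$ is a finite sum minus a constant independent of $n$. It converges stably, as in the proof of Theorem 1(a). The part with $|y|\le\delta$ has the same law as the corresponding part of the limit, for every $n$. It tends to $0$ in $L^1$ as $\delta\downarrow0$. This proves (a).

### 4.4 Part (b)

Now $a_n^2\sim N\ell_n^{2\iota}$, and the normalisation is asymptotic to $a_n\ell_n^{1/2}$. By (16), it suffices to study $\tilde\Lambda(f_n)$. Since $\alpha\beta>-1$, we have $\omega\in L^{\beta'}(T)$ for some $\beta'\in(\beta,2)$. Hence $\Xi^*(\omega)\in L^{2+\delta}(T)$ for some $\delta\in(0,1]$.

By (17), the jumps with $|y|>1$ contribute $O(a_n)$ in $L^1$. Since $\Xi(x)^2\le Cx^{\beta'}$, Lemma 4 and (2) show that the jumps with $|y|\le N^{-1/\beta}$ contribute variance $O(N)$. Both parts are negligible. Let $\hat f_n$ be the restriction of $f_n$ to $N^{-1/\beta}<|y|\le1$.

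On this range write $z=N^{1/\beta}|y|=e^{v\ell_n}$ with $0<v\le1$. We have $\Xi(z\omega)\le\Xi(z)\Xi^*(\omega)$. So, by Lemma 4 and uniform integrability,
$$\frac1{z^\beta\ell_n^{2\iota}}\int_K\Gamma_n(s,z)^2ds\to v^{2\iota}\int_T\vartheta^2 .$$
The left side is bounded, and the convergence is uniform for $v$ in compact subsets of $(0,1]$.

By (3) and (L), the image of $\ell_n^{-1}|y|^\beta\nu(dy)$ on this range under $y\mapsto v$ converges weakly to $\beta c_\nu\,dv$ on $[0,1]$. Since $z^\beta=N|y|^\beta$,
$$\frac1{N\ell_n^{2\iota+1}}\int\hat f_n^2\,d\mu\to\frac{\beta c_\nu}{2\iota+1}\int_T\vartheta^2 .$$

By (17), $\hat f_n\le Ca_n|y|^{\beta/2}\,\Xi^*(\omega(ns))$. Therefore
$$\int\big(\hat f_n/(a_n\ell_n^{1/2})\big)^{2+\delta}d\mu=O(\ell_n^{-1-\delta/2}).$$
For fixed $t$, the characteristic function of $\tilde\Lambda(f)$ is
$$\exp\Big(-\frac{t^2}2\int f^2d\mu+O\Big(\int|f|^{2+\delta}d\mu\Big)\Big).$$
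Part (b) follows.

### 4.5 Part (c)

Here $p<\beta/2$ and $\beta/\lambda>2$. For $M_0\le M\le\infty$, define $\xi_n^M$ and $S_n^M$ using $k_n^M$, and define $\zeta_j^M$ using $\phi1_{\{|x|\le M\}}$.

We have $\phi_n\to\phi$ in $L^\beta$. Also $N^{-1}\chi(N^{1/\beta}v)\to c_\chi|v|^\beta$, with the bound $C|v|^\beta$. So any finite family of the variables $\xi_n^M(j/n)$ converges jointly in law to the corresponding $\zeta_j^M$. Their moments of any fixed order in $(2p,\beta)$ are bounded. Hence the covariances of their $p$th absolute powers converge.

By Lemma 3, these covariances lie between $0$ and a constant times the right side of (15), uniformly in the truncation levels. The first term in (15) is summable in $j$, because $\sum\varphi_i<\infty$. The second has total sum $O(N^{2-\beta/\lambda})\to0$. Therefore, for $M,M'\in[M_0,\infty]$,
$$N^{-1}\operatorname{Cov}(S_n^M,S_n^{M'})\to\sigma^2(M,M'):=\sum_j\operatorname{Cov}(|\zeta_0^M|^p,|\zeta_j^{M'}|^p).$$
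The same domination shows that $\sigma^2(M,M)$ and $\sigma^2(M,\infty)$ tend to $\sigma^2$ as $M\to\infty$. Consequently,
$$\lim_{M\to\infty}\lim_{n\to\infty}N^{-1}\operatorname{Var}(S_n-S_n^M)=0.\tag{18}$$
All the covariances are non-negative. So $\sigma^2(M,M)\ge\operatorname{Var}|\zeta_0^M|^p>0$, including for $M=\infty$.

For finite $M$, the summands of $S_n^M$ form a field with fixed finite dependence range. They have bounded moments of some order $a\in(2,3]$. For a centred field $(X_i)$ with fixed dependence range whose sum has variance one, the Kolmogorov distance from the sum to $\mathcal N(0,1)$ is at most $C\sum\mathbb E|X_i|^a$ [CS, Theorem 2.6]. Here that bound is $O(N^{1-a/2})$. Thus $N^{-1/2}S_n^M\Rightarrow\mathcal N(0,\sigma^2(M,M))$, and (18) completes the proof. ∎
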